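\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\gr{{\rm gr}}
\def\lv{{\rm lv}}
\def\Tr{{\rm Tr}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Local uniformization by polynomials of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an effective and simultaneous form of local uniformization of Abhyankar valuations, over an arbitrary field. The uniformizing ring is generated by Laurent monomials in a valuation transcendence basis and in polynomials whose degree is at most the expected degree of a Jacobian determinant. For a hypersurface of degree $D$ and a basis of coordinates, the bound is $D-1$ in every dimension and characteristic, and it is optimal up to a factor of two. One projective toric modification serves all the valuations with the given basis. We also uniformize, for functions of degree at most $D$, every valuation whose values on the basis satisfy no integer relation of size at most $D^C$, where $C$ is an absolute constant. These valuations need not be Abhyankar.
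\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraic function field of dimension $d$ over a field $k$. A valuation $\nu$ of $K/k$ is Abhyankar if its rational rank and the transcendence degree of its residue field add up to $d$. Knaf and Kuhlmann \cite{KK} uniformized these valuations when the residue field is separable over $k$, and Cutkosky \cite{C} uniformized all of them. Temkin \cite[Section 5.5]{Tem} gave a logarithmic treatment. Teissier \cite{T} showed, for rational Abhyankar valuations over an algebraically closed residue field, that one toric modification suffices after a suitable re-embedding.

These theorems treat one valuation of $K$ at a time, and they do not bound the functions which have to be adjoined. In this paper we bound the degrees of these functions, independently of the characteristic and of the values of $\nu$. We also show that finitely many of them uniformize a whole family of valuations on one projective model.

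We first fix the data which enter the bound. Write $K$ as the quotient field of $k[z_1,\ldots,z_n]/\mathfrak p$. Choose $F_1,\ldots,F_{n-d}\in\mathfrak p$ which generate the maximal ideal of the regular local ring $k[z]_{\mathfrak p}$. An element of $K$ has \emph{degree at most $m$} if it is the class of a polynomial of total degree at most $m$. Let $x=(x_1,\ldots,x_d)$ be a transcendence basis of $K/k$ consisting of classes of polynomials of degrees $m_1,\ldots,m_d$. Put
\begin{equation}\label{eqN}
N(x)=\sum_{i=1}^{n-d}(\deg F_i-1)+\sum_{j=1}^d(m_j-1).
\end{equation}
Thus $N(x)=D-1$ for a hypersurface of degree $D$ when the $x_j$ are coordinates.

Let $\Sigma(x)$ be the set of valuations $\nu$ of $K/k$, of any rank, such that
\begin{equation}\label{eqMon}
\nu\Big(\sum a_\alpha x^\alpha\Big)=\min\{\nu(x^\alpha)\mid a_\alpha\ne0\}
\end{equation}
for all polynomials with coefficients $a_\alpha\in k$. This says that the initial forms of the $x_j$ in the graded ring $\gr_\nu K$ are algebraically independent over $k$. Now $\nu$ is Abhyankar if and only if $\gr_\nu K$ has transcendence degree $d$, and the quotient field of $\gr_\nu K$ is generated by initial forms of polynomials. Hence the Abhyankar valuations are exactly the members of the sets $\Sigma(x)$.

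The following four theorems are proven in Section \ref{SecProofs}. The field $k$ is arbitrary, and no separability is assumed.

\begin{Theorem}\label{TheoremA}
Let $\nu\in\Sigma(x)$ and $h=[K:k(x)]$. There are $w_1,\ldots,w_h\in K^\times$ of degree at most $N(x)$ with the following property. For every finite set $Z\subset K^\times$ there is a regular algebraic local ring $R$ of $K$, dominated by $\nu$, such that:
\begin{enumerate}
\item[1)] $R$ is a localization of a $k$-algebra generated by finitely many Laurent monomials in $x_1,\ldots,x_d,w_1,\ldots,w_h$.
\item[2)] $R$ has regular parameters $t_1,\ldots,t_r$ which are such monomials, and whose values are a $\ZZ$-basis of the value group. The residue field of $R$ is that of $\nu$.
\item[3)] Every $f\in Z$ is a unit of $R$ times a Laurent monomial in $t_1,\ldots,t_r$. The exponents are nonnegative if $\nu(f)\ge0$.
\end{enumerate}
\end{Theorem}

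By a suitable choice of $Z$, the ring $R$ dominates any given algebraic local ring of $K$ which is dominated by $\nu$.

\begin{Theorem}\label{TheoremB}
Let $y$ be a finite family of nonzero classes of polynomials which contains a transcendence basis. Let $\Sigma$ be the union of the sets $\Sigma(x)$, and $N$ the maximum of the numbers $N(x)$, over the transcendence bases $x\subset y$. There is a finite family $w$ of nonzero elements of degree at most $N$ with the following property.

Let $Z\subset K^\times$ be finite, and regard $u=(y,w,Z)$ as a $K$-point of a torus $\mathbb G_m^l$. There is a smooth projective toric compactification $Y$ of $\mathbb G_m^l$ such that the closure $X$ of $u$ in $Y$ is a model of $K$, and such that at the center $\xi\in X$ of every $\nu\in\Sigma$:
\begin{enumerate}
\item[1)] $\mathcal O_{X,\xi}$ is regular, and the equations of the toric divisors through $\xi$ are a regular system of parameters.
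\item[2)] $\nu$ is monomial in these parameters; that is, their initial forms are algebraically independent over the residue field of $\xi$.
\end{enumerate}
After enlarging $Z$, we can make $X$ dominate any given projective model of $K$.
\end{Theorem}

The next theorem is an effective version of the finite generation of the value group and residue field of an Abhyankar valuation \cite{Ab}. It also measures the sharpness of (\ref{eqN}).

\begin{Theorem}\label{TheoremC}
\begin{enumerate}
\item[1)] For $\nu\in\Sigma(x)$, the initial forms of the elements of degree at most $N(x)$ span $\gr_\nu K$ over $\gr_\nu k(x)$.
\item[2)] For $n\le2d$ and any prescribed positive degrees of the $F_i$ and $x_j$, there is an example in which 1) fails with $N(x)-1$ in place of $N(x)$.
\item[3)] For every $m\ge2$ there are a surface with $N(x)=2m-1$ and a valuation in $\Sigma(x)$ for which elements of degree less than $m$ do not suffice in Theorem \ref{TheoremA}.
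\end{enumerate}
\end{Theorem}

Finally, the bound allows us to replace rational independence of values by a finite condition.

\begin{Theorem}\label{TheoremD}
There is an absolute constant $C$ with the following property. Let $D\ge2$, and let $K$ be the function field of an irreducible hypersurface $F(x_1,\ldots,x_d,y)=0$ of degree at most $D$, where $F$ involves $y$. Let $\nu$ be any valuation of $K/k$ such that
\begin{equation}\label{eqRel}
\nu(x^\alpha)\ne0\quad\mbox{for all $\alpha\in\ZZ^d$ with }0<|\alpha_1|+\cdots+|\alpha_d|\le D^C.
\end{equation}
Then for every finite set $Z\subset K^\times$ of elements of degree at most $D$, there is a regular algebraic local ring of $K$, dominated by $\nu$, with regular parameters satisfying 3) of Theorem \ref{TheoremA}.
\end{Theorem}

For example, (\ref{eqRel}) holds when $\nu(x_j)=b^j$ for an integer $b>D^C$. So $\nu$ may have value group $\QQ$, in any dimension, and $K/k(x)$ may have defect. A version with an unspecified bound, depending on $F$ and $Z$, follows from \cite{C} by compactness. The content of Theorem \ref{TheoremD} is that the bound is polynomial in $D$ and independent of $d$ and $k$. In characteristic zero one can use the discriminant and the Abhyankar--Jung theorem for this purpose, but that theorem fails in positive characteristic.

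\subsection{The method}
The new step is Proposition \ref{Main}. We start with an orthogonal basis of $K$ over $k(x)$, of uncontrolled degree, and apply a $p^{-e}$-linear map. The images contain an orthogonal basis for a quotient norm, and the excess of their degree over $N(x)$ has been divided by $p^e$. We never have to compute the quotient norm, so wild ramification causes no difficulty. Characteristic zero is treated by reduction modulo $p$.

The map we use is given by Fedder's formula \cite{F}. The contraction of degrees by such maps is familiar from work of Christol \cite{Ch}, Anderson \cite{An} and Blickle \cite{B}. We use Kuhlmann's stability theorem \cite{K}, and in Theorems \ref{TheoremA} and \ref{TheoremB} we use the existence theorem of \cite{C}.

Two related results hold in characteristic zero. Tevelev \cite{Tev} showed that resolutions are induced by toric modifications after a re-embedding. Kawaguchi and Yamaki \cite{KY} used adjoint linear systems to tropicalize skeleta of semistable models faithfully.

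\subsection{What is not proven}
We do not prove local uniformization of arbitrary valuations in positive characteristic; for dimension three see \cite{CP}. In Theorem \ref{TheoremD} the degree of $Z$ is tied to the hypothesis (\ref{eqRel}), so the theorem does not give a cofinal family of regular rings. We also do not determine the best constant, between $1/2$ and $1$, by which $N(x)$ can be multiplied in Theorem \ref{TheoremA}.

\section{Notation}\label{SecNot}

The valuation ring and value group of $\nu$ are denoted by $V_\nu$ and $\Gamma_\nu$. For a subring $A\subset V_\nu$, the localization of $A$ at the center of $\nu$ is $A_\nu$. An algebraic local ring of $K$ is a localization at a prime of a finitely generated $k$-algebra with quotient field $K$. We put
$$
\gr_\nu K=\bigoplus_\gamma\{\nu\ge\gamma\}/\{\nu>\gamma\}.
$$
For $u\in(K^\times)^l$ and $m\in\ZZ^l$ we write $u^m=\prod u_j^{m_j}$.

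We will use the following two theorems.

\begin{Theorem}[{\cite[Theorems 1.1 and 1.2]{C}}]\label{ThmCut}
An Abhyankar valuation $\nu$ of $K/k$ dominates a regular algebraic local ring $R_0$ of $K$ which has the same residue field as $\nu$, and has regular parameters $t_1,\ldots,t_r$ whose values are a $\ZZ$-basis of $\Gamma_\nu$. Any nonzero $f\in V_\nu$ becomes a unit times a monomial in the parameters after finitely many primitive transforms.
\end{Theorem}

A primitive transform replaces the ring $R$ by $R[t_i/t_j]_\nu$ and the parameter $t_i$ by $t_i/t_j$, where $\nu(t_i)>\nu(t_j)$. It preserves the stated properties of $R_0$, and monomials remain monomials.

\begin{Theorem}[{\cite[Theorem 1.1]{K}}]\label{ThmStab}
Let $k(x)$ carry a valuation satisfying (\ref{eqMon}). Let $e_j$ and $f_j$ be the ramification indices and residue degrees of its extensions to $K$. Then $\sum e_jf_j=[K:k(x)]$.
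\end{Theorem}

The set of valuation rings of $K/k$ is closed in the product space $\{0,1\}^K$. It is therefore compact, and each condition $f\in V_\nu$ is open and closed. Equation (\ref{eqMon}) says that the quotient of each term of a nonzero polynomial by that polynomial lies in $V_\nu$. Hence $\Sigma(x)$ is compact.

\section{Norms}\label{SecNorm}

In this section and the next, $L=k(x)$ carries a fixed valuation $\nu$ satisfying (\ref{eqMon}). Put $\Gamma_\QQ=\nu(L^\times)\otimes\QQ$. A \emph{norm} on a finite dimensional $L$-vector space $E$ is a map $\mu:E\to\Gamma_\QQ\cup\{\infty\}$ for which there is a basis $e_1,\ldots,e_m$ with $\mu(e_i)\ne\infty$ and
$$
\mu\Big(\sum c_ie_i\Big)=\min_i\big(\nu(c_i)+\mu(e_i)\big)\quad\mbox{for all }c_i\in L.
$$
Such a basis is called \emph{orthogonal}.

\begin{Lemma}\label{Echelon}
Let $e_1,\ldots,e_m$ be an orthogonal basis of $E$, and let $H\subset E$ be a subspace. There is a set $I$ of indices such that $H$ has an orthogonal basis of the form
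$$
e_i'=e_i+\sum_{j\notin I}c_{ij}e_j\qquad(i\in I).
$$
Further, $\mu$ attains a maximum on each coset of $H$. These maxima define a norm on $E/H$, for which the images of the $e_j$ with $j\notin I$ are an orthogonal basis.
\end{Lemma}

\begin{proof}
Let $p_I$ be the Pl\"ucker coordinates of $H$, and choose $I$ minimizing $\nu(p_I)+\sum_{i\in I}\mu(e_i)$. Then $H$ has a basis of the displayed form, with $c_{ij}=\pm p_{(I\setminus\{i\})\cup\{j\}}/p_I$. Hence $\nu(c_{ij})+\mu(e_j)\ge\mu(e_i)$. Consider the automorphism of $E$ which sends $e_i$ to $e_i'$ for $i\in I$ and fixes the other $e_j$. Neither it nor its inverse decreases $\mu$. So the $e_i'$, together with the $e_j$ for $j\notin I$, are an orthogonal basis of $E$, and the lemma follows.
\end{proof}

Let $\nu_1,\ldots,\nu_g$ be the extensions of $\nu$ to $K$, with values in $\Gamma_\QQ$, and from now on put
$$
\mu=\min_j\nu_j.
$$
Then $\mu(ab)\ge\mu(a)+\mu(b)$. The ring $B=\{\mu\ge0\}$ has exactly $g$ maximal ideals $\mathfrak m_j$, and $B_{\mathfrak m_j}=V_{\nu_j}$ \cite[Section 3.2]{EP}. If $X^h+a_1X^{h-1}+\cdots+a_h$ is the characteristic polynomial of $a\in K$ over $L$, then its Newton polygon gives
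\begin{equation}\label{eqSpec}
\mu(a)=\min_i\nu(a_i)/i.
\end{equation}

\begin{Lemma}\label{Approx}
For $a\in K^\times$ and an index $j$, there is $s\in B$ with $\nu_j(s-1)>0$ and $\nu_i(sa)>\nu_j(a)$ for all $i\ne j$.
\end{Lemma}

\begin{proof}
Choose $e\ge1$ and $c\in L$ with $\nu_j(a^e/c)=0$. Choose $s_1\in B\setminus\mathfrak m_j$ with $s_1a^e/c\in B$. Then $e\nu_i(s_1a)\ge\nu_i(s_1a^e)\ge e\nu_j(a)$ for all $i$. By the Chinese remainder theorem there is $s_2\in\bigcap_{i\ne j}\mathfrak m_i$ with $s_1s_2\equiv1$ modulo $\mathfrak m_j$. Take $s=s_1s_2$.
\end{proof}

\begin{Lemma}\label{Spectral}
The function $\mu$ is a norm on $K$, and $\gr_\mu K\cong\prod_j\gr_{\nu_j}K$.
\end{Lemma}

\begin{proof}
The natural graded homomorphism $\gr_\mu K\to\prod_j\gr_{\nu_j}K$ is injective by the definition of $\mu$, and surjective by Lemma \ref{Approx}. The $j$-th factor is a free graded $\gr_\nu L$-module of rank $e_jf_j$. Lifts of a homogeneous basis of the product are orthogonal, hence linearly independent over $L$. By Theorem \ref{ThmStab} they are a basis of $K$.
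\end{proof}

\begin{Lemma}\label{Frob}
Suppose that $k$ has characteristic $p$, that $q$ is a power of $p$, and that $(\lambda_i)$ is a finite basis of $k$ over $k^q$. Every $c\in L$ has a unique expression
$$
c=\sum_{i,\alpha}c_{i\alpha}^q\lambda_ix^\alpha\qquad(c_{i\alpha}\in L,\ 0\le\alpha_j<q),
$$
and $\nu(c)$ is the minimum of the values of the terms.
\end{Lemma}

\begin{proof}
The $\lambda_ix^\alpha$ are a basis of $k[x]$ over its subring of $q$-th powers. After multiplying by a $q$-th power, we may assume that $c$ and the $c_{i\alpha}$ are polynomials. Then every monomial which occurs in one of the terms occurs in $c$. Now apply (\ref{eqMon}).
\end{proof}

\section{Orthogonal bases of small degree}\label{SecDeg}

\begin{Proposition}\label{Main}
There is a norm $\mu'$ on $K$ such that
\begin{equation}\label{eqMod}
\mu'(ab)\ge\mu(a)+\mu'(b)\quad\mbox{for all }a,b\in K,
\end{equation}
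and which has an orthogonal basis $w_1,\ldots,w_h$ of elements of degree at most $N=N(x)$.
\end{Proposition}

The proof occupies this section. Fix an orthogonal basis $b_1,\ldots,b_h$ for $\mu$, and put $\gamma_l=\mu(b_l)$. Since $K=L[z]$, there is $0\ne G\in k[x]$ such that every $Gb_l$ is the class of a polynomial. Put $F=F_1\cdots F_{n-d}$.

\subsection{Positive characteristic}
Let $k$ have characteristic $p$, and suppose first that $[k:k^p]<\infty$. Let $M$ bound the degrees of the $Gb_l$, and let $q>M$ be a power of $p$. Choose a nonzero additive map $\rho:k\to k$ with $\rho(c^qa)=c\rho(a)$. Write $\mathbf 1=(1,\ldots,1)$, and define an additive map $T:k[z]\to k[z]$ by
\begin{equation}\label{eqT}
T(cz^\beta)=\begin{cases}\rho(c)z^{(\beta-(q-1)\mathbf 1)/q}&\mbox{if all $\beta_i\equiv-1 \pmod q$,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
We have $T(H_1^qH_2)=H_1T(H_2)$, so $T$ extends to $k[z]_{\mathfrak p}$. The map $H\mapsto T(F^{q-1}H)$ preserves each ideal $(F_i)$. It therefore induces an additive map
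$$
\psi:K\to K\quad\mbox{with}\quad\psi(a^qb)=a\psi(b).
$$

We claim that $\psi$ is surjective. Let $(\lambda_i)$ be a basis of $k$ over $k^q$, and choose $\lambda_i'$ with $\rho(\lambda_i'\lambda_j)=\delta_{ij}$. Every polynomial $H$ satisfies
$$
H=\sum_{i}\sum_{0\le\beta_j<q}T(\lambda_i'z^{(q-1)\mathbf 1-\beta}H)^q\lambda_iz^\beta.
$$
If $\psi=0$, then taking $H=F^{q-1}$ gives $F^{q-1}\in(F_1^q,\ldots,F_{n-d}^q)k[z]_{\mathfrak p}$. This is impossible for regular parameters. So $\psi\ne0$, and its image, being an ideal of $K$, is all of $K$.

Let $E$ be the additive group of $K$, on which $c\in L$ acts as multiplication by $c^q$. Then $\psi:E\to K$ is $L$-linear. By Lemma \ref{Frob}, the function $\mu_E(a)=\mu(a/G)/q$ is a norm on $E$, with orthogonal basis
$$
\lambda_ix^\alpha Gb_l\qquad(0\le\alpha_j<q).
$$
Let $\mu'$ be the quotient norm on $K$ given by Lemma \ref{Echelon}. Given $a,b\in K$, choose $b'$ with $\psi(b')=b$ and $\mu_E(b')=\mu'(b)$. Then $\psi(a^qb')=ab$ and $\mu_E(a^qb')\ge\mu(a)+\mu_E(b')$. This proves (\ref{eqMod}).

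By Lemma \ref{Echelon}, some of the elements $\psi(\lambda_ix^\alpha Gb_l)$ form an orthogonal basis for $\mu'$. By (\ref{eqT}), their degrees are at most
\begin{equation}\label{eqDeg}
\frac{M+(q-1)\big(\sum\deg F_i+\sum m_j-n\big)}{q}=\frac{M+(q-1)N}{q}<N+1.
\end{equation}
This proves the proposition when $[k:k^p]<\infty$. The only properties of $\mu$ which were used are that it is a norm and that $\mu(ab)\ge\mu(a)+\mu(b)$.

Now let $k$ be arbitrary of characteristic $p$. Choose a finitely generated subfield $k_0$ over which the following are defined:
\begin{itemize}
\item generators of $\mathfrak p$, and their expressions in terms of the $F_i$ in $k[z]_{\mathfrak p}$;
\item the polynomials $F_i$, $x_j$, $G$ and $Gb_l$;
\item the coordinates of $1$, $z_i$ and $b_ib_j$ in the basis $(b_l)$.
\end{itemize}
The subfield $K_0=k_0(z)$ of $K$ has the basis $(b_l)$ over $k_0(x)$, and the argument above applies to $K_0$ and $\mu|K_0$. It gives a norm $\mu'$ and a basis $(w_i)$. Extend $\mu'$ to $K$ by declaring $(w_i)$ to be orthogonal over $L$. Inequality (\ref{eqMod}) holds for the pairs $(b_l,w_i)$, so it holds in general.

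\subsection{Characteristic zero}
Let $f=(f_1,\ldots,f_n)$ consist of the $F_i$ followed by the polynomials representing the $x_j$. Put $J=\det(\partial f/\partial z)$. The conormal sequence shows that $J\ne0$ in $K$. Let $U$ be the $k$-vector space of the elements $w/J$, where $w$ has degree at most $N$. We will show that $U$ contains an orthogonal basis for $\mu$. The proposition then holds with $\mu'(b)=\mu(b/J)$.

For $c\in L^\times$, let $c^{\rm in}\in k(x)$ be obtained by keeping only the terms of least value in a numerator and in a denominator of $c$. For $0\ne a=\sum c_lb_l$, define the leading vector $\lv(a)\in k(x)^h$ to have $l$-th entry $c_l^{\rm in}$ if $\nu(c_l)+\gamma_l=\mu(a)$, and $0$ otherwise. Any $h$ elements whose leading vectors are independent over $k(x)$ form an orthogonal basis.

Choose a basis $u_1,\ldots,u_s$ of $U$ adapted to the filtration by $\mu$. This means that the leading vectors of the $u_i$ of any one value are independent over $k$. It suffices to show that the $\lv(u_i)$ span $k(x)^h$.

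Let $\Delta=\det(\Tr_{K/L}(b_ib_j))$. The entry $\Tr(b_ib_j)$ has value at least $\gamma_i+\gamma_j$. Its class in that degree is the corresponding entry of the trace form of $\gr_\mu K$ over $\gr_\nu L$. This algebra is reduced by Lemma \ref{Spectral}, and has characteristic zero, so its discriminant is nonzero. Hence
\begin{equation}\label{eqDisc}
\nu(\Delta)=2\sum\gamma_l.
\end{equation}

\vskip .1truein
\noindent{\bf Reduction modulo $p$.}
Represent $JGb_l$ by a polynomial $G_l$, and let $M$ bound the degrees of the $G_l$. Choose a finitely generated subring $\Lambda\subset k$ over which the following are defined:
\begin{itemize}
\item the polynomials $f_i$, $G$ and $G_l$, and the rational function $\Delta$;
\item the coordinates of $1$, $z_i$, $1/J$, $u_i$ and $b_ib_j$ in the basis $(b_l)$;
\item the expressions of the $z^\beta/J$, for $|\beta|\le N$, as linear combinations of the $u_i$.
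\end{itemize}
In $\Lambda$, invert $M!$ and all the nonzero coefficients of the numerators and denominators which occur. Also invert minors witnessing the independence over $k$ of the leading vectors of each value. Let $k'$ be the quotient of $\Lambda$ by a maximal ideal. It is a finite field of characteristic $p>M$.

Give $k'(x)$ the monomial valuation with the same values $\nu(x_j)$. By reduction we obtain a $k'(x)$-algebra $E$ with basis $(b_l)$. We also obtain a homomorphism $k'[z,1/J]\to E$ which sends $f$ to $(0,x)$. Define $\mu$ on $E$ by declaring $(b_l)$ to be orthogonal with values $\gamma_l$. Then $\mu(ab)\ge\mu(a)+\mu(b)$, and (\ref{eqDisc}) holds in $E$. Moreover, the leading vector of any nonzero $k'$-linear combination of the $u_i$ is a combination of the reductions of the $\lv(u_i)$.

Write $b_i^p=\sum a_{il}b_l$. Then $\nu(a_{il})\ge p\gamma_i-\gamma_l$. Since $\Tr(a^p)=\Tr(a)^p$, we have $\det(a_{il})^2\Delta=\Delta^p$. By (\ref{eqDisc}), $\nu(\det(a_{il}))=(p-1)\sum\gamma_l$. Thus $\mu(b_i^p)=p\gamma_i$ and the $\lv(b_i^p)$ are independent, so $(b_i^p)$ is an orthogonal basis. By Lemma \ref{Frob}, every $a\in E$ has a unique expression $a=\sum_{0\le\alpha_j<p}a_\alpha^px^\alpha$ with $a_\alpha\in E$, and
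\begin{equation}\label{eqOrth}
\mu(a)=\min_\alpha\big(p\mu(a_\alpha)+\nu(x^\alpha)\big).
\end{equation}
Put $\varphi(a)=a_{(p-1)\mathbf 1}$.

Let $T$ be given by (\ref{eqT}) with $q=p$ and $\rho(c)=c^{1/p}$. We claim that for $H\in k'[z]$,
\begin{equation}\label{eqCartier}
\varphi(H/J)=T(F^{p-1}H)/J\quad\mbox{in }E.
\end{equation}
The ring $k'[z,1/J]$ is \'etale over $k'[f]$. So $H/J=\sum_{0\le\beta_i<p}v_\beta^pf^\beta$ with $v_\beta\in k'[z,1/J]$. Let $\beta_0$ have entries $0$ at the $F_i$ and $p-1$ at the $x_j$. Then $\varphi(H/J)=v_{\beta_0}$ in $E$. The Cartier operator on $n$-forms does not depend on the choice of coordinates \cite[Section 1.3]{BK}. We apply it to
$$
F^{p-1}H\,dz_1\wedge\cdots\wedge dz_n=F^{p-1}(H/J)\,df_1\wedge\cdots\wedge df_n,
$$
using the coordinates $z$ on the left and $f$ on the right. This gives $T(F^{p-1}H)=Jv_{\beta_0}$, which proves (\ref{eqCartier}).

By (\ref{eqCartier}) and the estimate (\ref{eqDeg}), the elements
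$$
\varphi(x^\alpha Gb_l)=\varphi(x^\alpha G_l/J)\qquad(0\le\alpha_j<p)
$$
are $k'$-linear combinations of the $u_i$. By Lemma \ref{Frob} we can write
$$
x^{(p-1)\mathbf 1}b_i^p=\sum_{l,\alpha}c_{l\alpha}^px^\alpha Gb_l\qquad(c_{l\alpha}\in k'(x)),
$$
where no term has smaller $\mu$ than the left side. Applying $\varphi$, we obtain
$$
b_i=\sum_{l,\alpha}c_{l\alpha}\varphi(x^\alpha Gb_l),
$$
and every term has $\mu\ge\gamma_i$ by (\ref{eqOrth}). Hence the unit vector $\lv(b_i)$ lies in the $k'(x)$-span of the reductions of $\lv(u_1),\ldots,\lv(u_s)$. These reductions therefore have rank $h$, and so do the vectors themselves. This completes the proof of Proposition \ref{Main}.

\section{Monomial charts}\label{SecChart}

\begin{Definition}
A family $u\in(K^\times)^l$ \emph{generates} a valuation $\nu$ of $K/k$ if the $\nu(u_j)$ generate $\Gamma_\nu$ and
$$
V_\nu=k[u^m\mid m\in\ZZ^l,\ \nu(u^m)\ge0]_\nu.
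$$
\end{Definition}

Any family which contains a generating family is generating.

\begin{Lemma}\label{Gen}
Let $\nu\in\Sigma(x)$, and let $w_1,\ldots,w_h$ be given by Proposition \ref{Main} for $\nu|L$. Then the initial forms of the $w_i$ span $\gr_\nu K$ over $\gr_\nu L$, and $(x,w)$ generates $\nu$.
\end{Lemma}

\begin{proof}
Number the $w_i$ so that $\nu(w_i)-\mu'(w_i)$ is smallest for $i=1$. For $a\in K$, write $aw_1=\sum c_iw_i$ with $c_i\in L$. By (\ref{eqMod}), $\nu(c_i)+\mu'(w_i)\ge\mu(a)+\mu'(w_1)$. Therefore
\begin{equation}\label{eqExp}
a=\sum c_i\frac{w_i}{w_1}\quad\mbox{with}\quad\nu\Big(c_i\frac{w_i}{w_1}\Big)\ge\mu(a).
\end{equation}
By Lemma \ref{Approx}, every nonzero homogeneous element of $\gr_\nu K$ is the initial form of some $a$ with $\mu(a)=\nu(a)$. So (\ref{eqExp}) proves the first assertion. In particular, the values of $x$ and $w$ generate $\Gamma_\nu$.

Let $S$ be the localization at $\nu$ of the $k$-algebra generated by the Laurent monomials in $(x,w)$ of nonnegative value. By (\ref{eqMon}), every $c\in L^\times$ is a Laurent monomial in $x$ times a unit of $S$. So (\ref{eqExp}) gives $B\subset S$. Since $V_\nu=B_\nu$, we have $S=V_\nu$.
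\end{proof}

\begin{Lemma}\label{Ring}
Suppose that $u$ generates an Abhyankar valuation $\nu$, and let $Z\subset K^\times$ be finite. Then there is a ring $R$ as in Theorem \ref{TheoremA}, with $u$ in place of $(x,w)$.
\end{Lemma}

\begin{proof}
Take $R_0$ and $t_1,\ldots,t_r$ from Theorem \ref{ThmCut}. Choose Laurent monomials $\tau_i$ in $u$ with $\nu(\tau_i)=\nu(t_i)$. There is a finite set $\mathcal M$ of Laurent monomials in $u$, of nonnegative value, such that $k[\mathcal M]_\nu$ contains $R_0$ and the units $t_i/\tau_i$. By primitive transforms we reach a ring
$$
R=R_0[t_1',\ldots,t_r']_\nu
$$
which contains $\mathcal M$ and satisfies 3) for $Z$. Here we apply Theorem \ref{ThmCut} to $1/f$ if $\nu(f)<0$.

Each $t_i'$ is a Laurent monomial in $t$. Let $\tau_i'$ be the same monomial in $\tau$. Then $t_i'/\tau_i'$ is a unit of $k[\mathcal M]_\nu\subset R$. Hence the $\tau_i'$ are regular parameters of $R$, and $R=k[\mathcal M,\tau_1',\ldots,\tau_r']_\nu$.
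\end{proof}

\begin{Definition}
A \emph{chart} for $u\in(K^\times)^l$ consists of the following data:
\begin{enumerate}
\item[1)] a regular ring $A=k[u^m\mid m\in\mathcal E][1/f]$ with quotient field $K$, where $\mathcal E\subset\ZZ^l$ is finite;
\item[2)] elements $t_i=u^{n_i}$ for $1\le i\le r$, with $n_i\in\mathcal E$, such that at every prime of $A$ the $t_i$ which vanish are part of a regular system of parameters;
\item[3)] a homomorphism $\pi:\ZZ^l\to\ZZ^r$, taking $n_1,\ldots,n_r$ to the standard basis, such that $u^m/t^{\pi(m)}$ is a unit of $A$ for every $m$.
\end{enumerate}
\end{Definition}

If $u$ generates an Abhyankar valuation $\nu$, then there is a chart $A\subset V_\nu$ for $u$. To see this, apply Lemma \ref{Ring} with $Z=\{u_1,\ldots,u_l\}$, and let $\pi$ be the value map to $\Gamma_\nu\cong\ZZ^r$. The conditions hold at the center of $\nu$. They hold in a neighborhood of the center, since regular loci are open in schemes of finite type over $k$.

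\begin{Lemma}\label{Chart}
Suppose that $u$ contains $x$, that $A$ is a chart for $u$, and that $\nu\in\Sigma(x)$ satisfies $A\subset V_\nu$. Let $\mathfrak q$ be the center of $\nu$ on $A$, and let $t_1,\ldots,t_{s}$ be those $t_i$ which lie in $\mathfrak q$. Then $t_1,\ldots,t_s$ is a regular system of parameters of $A_{\mathfrak q}$, their initial forms are algebraically independent over the residue field $\kappa(\mathfrak q)$, and $u$ generates $\nu$.
\end{Lemma}

\begin{proof}
Consider the subring of $\gr_\nu K$ generated over $\kappa(\mathfrak q)$ by the initial forms of $t_1^{\pm1},\ldots,t_s^{\pm1}$. It contains the initial forms of the $x_j$, so its transcendence degree over $k$ is at least $d$. On the other hand,
$$
{\rm trdeg}_k\kappa(\mathfrak q)=d-\dim A_{\mathfrak q}\le d-s.
$$
This proves the first two assertions.

Every nonzero $a\in A_{\mathfrak q}$ is a finite sum $\sum c_\beta t^\beta$ of distinct monomials in $t_1,\ldots,t_s$ with unit coefficients. Indeed, expand $a$ in the completion, with coefficients which are zero or units of $A_{\mathfrak q}$. The monomials which occur generate an ideal $I$, with finitely many minimal monomial generators. The difference between $a$ and the sum of the corresponding terms lies in $\mathfrak qI\widehat{A_{\mathfrak q}}\cap A_{\mathfrak q}=\mathfrak qI$. So it can be absorbed into their coefficients.

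By the algebraic independence, $\nu(a)=\min\nu(t^\beta)$. Dividing by a monomial of least value, we see that $a$ is a monomial in $t$ times a unit of $k[u^m\mid\nu(u^m)\ge0]_\nu$. The same then holds for every element of $K^\times$, with a Laurent monomial. So $u$ generates $\nu$.
\end{proof}

\section{Local uniformization}\label{SecProofs}

\noindent{\bf Proof of Theorem \ref{TheoremA}:} Combine Lemmas \ref{Gen} and \ref{Ring}.\qed

\vskip .2truein
\noindent{\bf Proof of Theorem \ref{TheoremB}:}
Let $x\subset y$ be a transcendence basis. By Lemma \ref{Gen}, each $\nu\in\Sigma(x)$ has a chart $A\subset V_\nu$ for a family consisting of $x$ and elements of degree at most $N$. The condition $A\subset V_{\nu'}$ is open in $\nu'$, so finitely many of these charts cover $\Sigma(x)$. Let $w$ consist of all the elements used, for all $x$. By Lemma \ref{Chart}, the family $(y,w)$ generates every $\nu\in\Sigma$.

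Hence $u=(y,w,Z)$ generates every $\nu\in\Sigma$. By compactness again, finitely many charts for $u$ cover $\Sigma$. In each of them, add to $\mathcal E$ a basis of $\ker\pi$ and its negative. This does not change $A$. Let $Y$ be defined by a smooth projective fan which refines the arrangement of the coordinate hyperplanes and of the hyperplanes $m^\perp$, for all nonzero $m$ in these sets $\mathcal E$. Such a fan exists by \cite[Theorem 11.1.9]{CLS}, since the fan of the arrangement is projective.

Let $\nu\in\Sigma$, and take one of these charts with $A\subset V_\nu$. Let $\sigma$ be the cone whose orbit contains the center of $\nu$ on $Y$. For a lattice point $m\in\sigma^\vee$ we have $\nu(u^m)\ge0$, with equality exactly when $m\in\sigma^\perp$. If $m\in\mathcal E$, then $m$ or $-m$ lies in $\sigma^\vee$, and $\nu(u^m)\ge0$. Hence $\mathcal E\subset\sigma^\vee$. It follows that $A\subset\mathcal O_{X,\xi}$, so that $X$ is a model of $K$. It also follows that $\ker\pi\subset\sigma^\perp$. With the notation of Lemma \ref{Chart}, we thus have
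$$
\mathcal O_{X,\xi}=A_{\mathfrak q}[t^Q]_\nu,\quad\mbox{where }Q=\pi(\sigma^\vee\cap\ZZ^l).
$$

Let $e=\dim\sigma$, and let $\tau_1,\ldots,\tau_e$ be monomial equations of the toric divisors through $\xi$. Their exponents give a basis of the free monoid $Q/Q^\times$, and the group $Q^\times$ has rank $r-e$. Since $t_{s+1},\ldots,t_r$ are units, $Q^\times=Q_0\oplus\ZZ^{r-s}$, where $Q_0\subset\ZZ^s$ has rank $s-e$.

Each of $t_1,\ldots,t_s$ is divisible by some $\tau_i$. So $A_{\mathfrak q}[t^Q]/(\tau)$ is a quotient of $\kappa(\mathfrak q)[Q_0]$. By Lemma \ref{Chart}, the latter ring maps injectively to the residue field of $\nu$. Therefore $(\tau)$ is the center of $\nu$, and its residue field has transcendence degree $(d-s)+(s-e)=d-e$. Hence $\mathcal O_{X,\xi}$ has dimension $e$, which proves 1). Assertion 2) follows from the algebraic independence in Lemma \ref{Chart}.

To dominate a model in a projective space, put its nonzero affine coordinates into $Z$. Then refine the fan so that the corresponding map from $Y$ to the projective space is a morphism.\qed

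\vskip .2truein
\noindent{\bf Proof of Theorem \ref{TheoremC}:}
Assertion 1) is contained in Lemma \ref{Gen}.

For 2), put $c=n-d\le d$. Let $D_1,\ldots,D_c$ be the prescribed degrees of the equations, and put $D_i=1$ for $c<i\le d$. In $K=k(t_1,\ldots,t_d)$ take
$$
z_i=t_i\quad(i\le c),\qquad z_{c+i}=t_i^{D_i}\quad(i\le d).
$$
Let $F_i=z_i^{D_i}-z_{c+i}$ and $x_i=z_{c+i}^{m_i}$. Let $\nu$ give the $t_i$ rationally independent values. The value of a nonzero element of degree at most $M$ is the value of a monomial in $z$ of degree at most $M$. Suppose that such a monomial equals $t^a$, with $a_i\equiv-1$ modulo $D_im_i$ for all $i$. Then the variables contributing to $t_i$ have total degree at least $(D_i-1)+(m_i-1)$. So this class in $\Gamma_\nu/\nu(k(x)^\times)$ is not attained in degree less than $N(x)$.

For 3), take $F=(y-x_1^m)^2-x_2$. Then $K=k(x_1,t)$, where $t=y-x_1^m$. Let $\nu(x_1)=1$, and let $\nu(t)=\theta$ be irrational with $\theta>m^2$. A nonzero polynomial of degree less than $m$ has the form $x_2^j(H(x_1,y)+x_2H')$ with $H\ne0$. The polynomial $H(x_1,x_1^m)$ is nonzero and has degree less than $m^2$. So the value of our polynomial lies in $\ZZ+2\theta\ZZ$, as do $\nu(x_1)$ and $\nu(x_2)$. This is a proper subgroup of $\Gamma_\nu$, so 2) of Theorem \ref{TheoremA} cannot hold.\qed

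\vskip .2truein
\noindent{\bf Proof of Theorem \ref{TheoremD}:}
Choose a total group order on $\QQ^d$ such that $\alpha>0$ whenever $\alpha\in\ZZ^d$ and $\nu(x^\alpha)>0$. Let $\nu^*$ be the monomial valuation of $L=k(x)$ with $\nu^*(x^\alpha)=\alpha$. We apply Sections \ref{SecNorm} and \ref{SecDeg} to $\nu^*$. Thus $\mu$ is the minimum of the extensions $\nu_j^*$ of $\nu^*$ to $K$. We have $h\le D$ and $N(x)<D$.

\vskip .1truein
\noindent{\bf A basis with small structure constants.}
Call an element of $L$ \emph{small} if it is a quotient of polynomials of degree at most $D^{C}$. The absolute constant $C$ will be increased finitely many times. Products, inverses, minors and characteristic polynomials of matrices of size at most $D^2$ with small entries are again small.

Take $\mu'$ and $w_1,\ldots,w_h$ from Proposition \ref{Main}. Division by $F$ shows that the elements of degree at most $D$ have small coordinates in the basis $1,y,\ldots,y^{h-1}$. So multiplication by $y^i$, for $i<h$, has a small matrix in the basis $(w_l)$.

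Give ${\rm End}_L(K)$ the operator norm $\min_{b\ne0}(\mu'(Ab)-\mu'(b))$. The matrix units for the basis $(w_l)$ are orthogonal. On the subspace $K\subset{\rm End}_L(K)$, the operator norm is at least $\mu$ by (\ref{eqMod}). It is at most $\mu$ by (\ref{eqSpec}), since the $i$-th coefficient of the characteristic polynomial has value at least $i$ times the operator norm.

Lemma \ref{Echelon} now gives a $\mu$-orthogonal basis $b_1,\ldots,b_h$ of $K$ in echelon form. By Cramer's rule, its coordinates in the basis $(y^i)$ are small. Hence the coordinates in the basis $(b_l)$ of the elements
\begin{equation}\label{eqList}
1,\qquad b_ib_j,\qquad f^{\pm1}\ \ (f\in Z)
\end{equation}
are small. By (\ref{eqSpec}), $\gamma_l=\mu(b_l)$ is an integer vector of size at most $D^C$ divided by a positive integer at most $h$.

\vskip .1truein
\noindent{\bf A cone.}
Write each nonzero coordinate of the elements (\ref{eqList}) as $a/\delta$, with polynomials of degree at most $D^C$. Let $\beta$ be the least exponent of $\delta$. Let $\mathcal C\subset\RR^d$ be the cone generated by the following vectors:
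\begin{itemize}
\item the positive one of $\pm e_i$, for each standard basis vector $e_i$;
\item $\alpha-\beta$, for each exponent $\alpha$ of each $\delta$;
\item $\alpha-\beta+\gamma_l$, for each exponent $\alpha$ of $a$, when $a/\delta$ is the $l$-th coordinate of $1$;
\item $\alpha-\beta+\gamma_l-\gamma_i-\gamma_j$, for each exponent $\alpha$ of $a$, when $a/\delta$ is the $l$-th coordinate of $b_ib_j$.
\end{itemize}
All these vectors are nonnegative in our order. So $\mathcal C$ is a strictly convex rational cone of dimension $d$. Multiplying a generator by a positive integer at most $h^3$ makes it an integer vector of size at most $D^C$. This fixes the constant $C$.

By (\ref{eqRel}) and the choice of the order, $\nu(x^\alpha)>0$ for all nonzero $\alpha\in\mathcal C\cap\ZZ^d$. Thus $\nu$ dominates the local ring $O$ of the toric variety ${\rm Spec}\,k[\mathcal C\cap\ZZ^d]$ at its fixed point. Each $\delta/x^\beta$ is a unit of $O$.

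\vskip .1truein
\noindent{\bf A finite algebra.}
Call $x^\alpha b_l$ a basic element of weight $\alpha+\gamma_l$. For $\gamma\in\QQ^d$, let $A_\gamma$ be the $O$-module generated by the basic elements with weights in $\gamma+\mathcal C$. Let $A_\gamma^+$ be generated by those among them whose weight is not $\gamma$. These are finite $O$-modules. By the choice of $\mathcal C$ and by Lemma \ref{Spectral},
\begin{equation}\label{eqA}
1\in A_0,\qquad A_\gamma A_{\gamma'}\subset A_{\gamma+\gamma'},\qquad A_\gamma/A_\gamma^+\cong\prod_j(\gr_{\nu_j^*}K)_\gamma.
\end{equation}

So $A_0$ is a finite $O$-algebra with quotient field $K$. It lies in $V_\nu$, and the center $\mathfrak m$ of $\nu$ on it is a maximal ideal. A power of each basic element of $A_0^+$ lies in $x^\alpha A_0$ for some nonzero $\alpha\in\mathcal C\cap\ZZ^d$. Hence $A_0^+\subset\mathfrak m$. Thus $\mathfrak m$ corresponds to one factor, say the $j$-th, of the product of fields $A_0/A_0^+$. The local ring $R=(A_0)_{\mathfrak m}$ has dimension $d$ and maximal ideal $A_0^+R$.

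Let $\Gamma\cong\ZZ^d$ be the value group of $\nu_j^*$. For $\gamma\in\Gamma$, (\ref{eqA}) gives $a\in A_\gamma$ and $a'\in A_{-\gamma}$ with $aa'\notin\mathfrak m$. Then $A_\gamma R=aR$. Choosing such generators for a basis of $\Gamma$, we obtain a homomorphism $\gamma\mapsto t^\gamma$ from $\Gamma$ to $K^\times$ with $A_\gamma R=t^\gamma R$.

For $\gamma\notin\Gamma$, a lift of the $j$-th idempotent of $A_0/A_0^+$ multiplies $A_\gamma$ into $A_\gamma^+$. So $A_\gamma R=A_\gamma^+R$. Apply this repeatedly to the generators of $A_0^+R$. Modulo the ideal
$$
I=(t^\gamma\mid0\ne\gamma\in\mathcal C\cap\Gamma)R,
$$
the maximal ideal is then generated by basic elements whose weights lie arbitrarily far out in $\mathcal C$. These elements lie in arbitrarily high powers of $\mathfrak m$. By Krull's intersection theorem, $I$ is the maximal ideal of $R$.

\vskip .1truein
\noindent{\bf Toric resolution.}
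We have shown that $R/I$ is a field and that $\dim R={\rm rank}\,\Gamma$. So $R$ is logarithmically regular for the monoid $\mathcal C\cap\Gamma$ \cite[(2.1)]{Ka}. We use two properties of such rings.
\begin{itemize}
\item Every unit of $R[t^\Gamma]$ is a unit of $R$ times some $t^\gamma$ \cite[(11.6)]{Ka}.
\item A regular subdivision of the dual cone defines a regular scheme, proper and birational over ${\rm Spec}\,R$. On it, the $t^\gamma$ are locally units times Laurent monomials in regular parameters \cite[(10.3), (10.4)]{Ka}.
\end{itemize}

Each $x_i$ is a unit times $t^{e_i}$. For $f\in Z$, the elements $x^\alpha f^{\pm1}$ lie in $A_0$ when $\alpha$ is far enough inside $\mathcal C$. So $f$ is a unit of $R[t^\Gamma]$, and hence a unit of $R$ times some $t^{\gamma_f}$. Choose a regular subdivision on whose cones every $\gamma_f$ has constant sign. The local ring of the resulting scheme at the center of $\nu$ has the required properties.\qed

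\end{document}
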